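\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The antiferromagnetic Potts model on an irregular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Sah--Sawhney--Stoner--Zhao bound on the number of independent sets to the antiferromagnetic Potts model. For every graph $G$ without isolated vertices, every number of colors and every temperature, the partition function satisfies
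\[
Z(G)\le \prod_{uv\in E(G)} Z(K_{d_u,d_v})^{1/(d_ud_v)},
\]
where $d_u$ is the degree of $u$. Each color may have its own temperature and each vertex its own external field, and we determine the cases of equality. For regular graphs, this proves the free energy upper bound conjectured by Davies, Jenssen, Perkins, and Roberts.

Sah, Sawhney, Stoner, and Zhao conjectured that the same inequality holds for every antiferromagnetic model. We prove this for models with at most three spins, and we disprove the conjecture with a five-spin model on $K_{1,2,3}$.
\end{abstract}

\maketitle

\section{Introduction}

For which spin systems is the partition function largest on complete bipartite graphs, once the degrees are prescribed? The first example is the number $i(G)$ of independent sets. Kahn~\cite{Kahn01} and Zhao~\cite{Zhao10} showed that $K_{d,d}$ maximizes $i(G)^{1/|V(G)|}$ among $d$-regular graphs. Kahn also conjectured a version for irregular graphs, which was established by Galvin and Zhao~\cite{GZ11} for maximum degree at most $5$, and then in general. Throughout, graphs are finite and simple, and $d_v$ is the degree of $v$.

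\begin{theorem}[Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ1}]\label{thm:ind}
Every graph $G$ without isolated vertices satisfies
\[
i(G)\le\prod_{uv\in E(G)} i(K_{d_u,d_v})^{1/(d_ud_v)},
\]
with equality exactly when each component of $G$ is complete bipartite.
\end{theorem}

A \emph{model} consists of a finite set $\Omega$ of \emph{spins}, a symmetric matrix $H\colon\Omega\times\Omega\to[0,\infty)$, and vertex weights $\lambda\colon\Omega\to[0,\infty)$. Its partition function on $G$ is
\[
Z(G)=\sum_{\sigma\colon V(G)\to\Omega}\ \prod_{v\in V(G)}\lambda(\sigma_v)\prod_{uv\in E(G)}H(\sigma_u,\sigma_v).
\]
Following~\cite{SSSZ2}, the model is \emph{biclique-maximizing} if
\begin{equation}\label{eq:biclique}
Z(G)\le\prod_{uv\in E(G)} Z(K_{d_u,d_v})^{1/(d_ud_v)}
\end{equation}
for every $G$ without isolated vertices. It is \emph{antiferromagnetic} if $H$ has at most one positive eigenvalue, counted with multiplicity.

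Galvin and Tetali~\cite{GT04} proved \eqref{eq:biclique} for all models when $G$ is regular and bipartite. In a sequel~\cite{SSSZ2} to Theorem~\ref{thm:ind}, its authors proved \eqref{eq:biclique} for all models when $G$ is triangle-free. For graphs with triangles, they proved it for antiferromagnetic models with two spins, and for \emph{semiproper colorings}, where $H$ is the adjacency matrix of a complete graph with some loops added. They proposed the following common generalization.

\begin{conjecture}[{\cite[Conjecture~1.16]{SSSZ2}}]\label{conj:af}
Every antiferromagnetic model is biclique-maximizing.
\end{conjecture}

Lee, Oh, and Seo~\cite{LOS} verified the conjectured inequality when $G$ is obtained from a bipartite graph by blowing up vertices into cliques. Recently, Lee and Seo~\cite{LS} proved the companion lower bound, in terms of cliques, for all antiferromagnetic models. They record Conjecture~\ref{conj:af} as open.

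The basic unresolved case has been the antiferromagnetic Potts model. It has $q$ spins and a parameter $\theta=e^{-\beta}\in[0,1)$, and its partition function is
\[
Z_{q,\theta}(G)=\sum_{\sigma\colon V(G)\to[q]}\theta^{\,|\{uv\in E(G)\,:\,\sigma_u=\sigma_v\}|}.
\]
Davies, Jenssen, Perkins, and Roberts~\cite[Conjecture~1]{DJPR} conjectured that $K_{d,d}$ maximizes $Z_{q,\theta}(G)^{1/|V(G)|}$ among $d$-regular graphs. For $q\ge3$ and $\theta>0$, this was known for $d\le3$~\cite{DJPR} and for $d=4$, $q\ge5$~\cite{Dav}, by computer-assisted arguments. We prove it for all parameters, without assuming regularity.

\begin{theorem}\label{thm:potts}
Let $q\ge2$ and $0\le\theta<1$. Every graph $G$ without isolated vertices satisfies
\[
Z_{q,\theta}(G)\le\prod_{uv\in E(G)} Z_{q,\theta}(K_{d_u,d_v})^{1/(d_ud_v)},
\]
with equality exactly when each component of $G$ is complete bipartite.
\end{theorem}

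Our main result is a weighted version containing both Theorem~\ref{thm:ind} and Theorem~\ref{thm:potts}. Say that $H$ is of \emph{Potts type} if
\[
H(x,y)=1\quad\text{for }x\ne y,\qquad \theta_x:=H(x,x)\in[0,1]\quad\text{for all }x.
\]
This class is singled out in \cite{SSSZ2}, after the statement of Conjecture~\ref{conj:af}, as lying beyond the methods there.

A \emph{field} is a function $\Omega\to[0,\infty)$. It is \emph{positive} if it vanishes nowhere. Given a field $\lambda_v$ for each vertex, write $\bl=(\lambda_v)_{v\in V(G)}$ and
\[
Z(G,\bl)=\sum_{\sigma\colon V(G)\to\Omega}\ \prod_{v\in V(G)}\lambda_v(\sigma_v)\prod_{uv\in E(G)}H(\sigma_u,\sigma_v).
\]
Let $Z_{a,b}(\lambda,\mu)$ denote this quantity for $K_{a,b}$, with the field $\lambda$ on the side of size $a$ and the field $\mu$ on the side of size $b$.

\begin{theorem}\label{thm:main}
Let $H$ be of Potts type. For every graph $G$ without isolated vertices and all fields $\bl$,
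\begin{equation}\label{eq:fields}
Z(G,\bl)\le\prod_{uv\in E(G)} Z_{d_v,d_u}(\lambda_u,\lambda_v)^{1/(d_ud_v)}.
\end{equation}
Suppose in addition that $|\Omega|\ge2$, that $\theta_x=1$ for at most one spin $x$, and that all fields are positive. Then equality holds if and only if each component of $G$ is complete bipartite and any two vertices with a common neighbor have proportional fields.
\end{theorem}

Taking two spins with diagonal entries $1$ and $0$ recovers Theorem~\ref{thm:ind} and its weighted forms \cite[Theorems~1.5 and~1.6]{SSSZ1}, including their equality cases. Taking all $\theta_x\in\{0,1\}$ and fields with values in $\{0,1\}$ recovers the inequality for semiproper list colorings from~\cite{SSSZ2}.

Theorem~\ref{thm:main} is also the main step in the three-spin case of Conjecture~\ref{conj:af}.

\begin{theorem}\label{thm:three}
If $H$ is antiferromagnetic and $|\Omega|\le3$, then \eqref{eq:fields} holds for every graph $G$ without isolated vertices and all fields.
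\end{theorem}

In general, however, Conjecture~\ref{conj:af} is false.

\begin{theorem}\label{thm:counter}
Let $G$ be a graph without isolated vertices that contains a triangle, and in which adjacent vertices have different degrees. If $r$ distinct degrees occur in $G$, then \eqref{eq:biclique} fails for some antiferromagnetic model with $r+\lceil r/2\rceil$ spins. In particular, it fails for $G=K_{1,2,3}$ and a model with five spins.
\end{theorem}

Finally, for the inequality with fields, the hypotheses $\theta_x\le1$ in Theorem~\ref{thm:main} and $|\Omega|\le3$ in Theorem~\ref{thm:three} are both sharp.

\begin{theorem}\label{thm:sharp}
Suppose that $|\Omega|\ge4$ and that all off-diagonal entries of $H$ equal $1$. Then \eqref{eq:fields} holds for all graphs without isolated vertices and all fields if and only if $H$ is of Potts type. In particular, \eqref{eq:fields} fails for some antiferromagnetic $H$ with four spins.
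\end{theorem}

Section~\ref{sec:strategy} describes the induction and the two analytic inequalities that drive it; these are proved in the appendix. We prove Theorem~\ref{thm:main} in Section~\ref{sec:upper}, Theorem~\ref{thm:three} in Section~\ref{sec:three}, and Theorems~\ref{thm:counter} and~\ref{thm:sharp} in Section~\ref{sec:counter}. Section~\ref{sec:remarks} discusses some consequences, and the cases of Conjecture~\ref{conj:af} that we leave open.

\section{Proof strategy}\label{sec:strategy}

As in \cite{GZ11,SSSZ1,SSSZ2}, we condition on the spin of a vertex of maximum degree and apply induction to the remaining graph. Write $|\lambda|=\sum_x\lambda(x)$ and $H_x=H(x,\cdot)$. Products of fields are taken pointwise. To allow isolated vertices, set
\[
B_{uv}=Z_{d_v,d_u}(\lambda_u,\lambda_v)^{1/(d_ud_v)},\qquad
Z^+(G,\bl)=\prod_{v\,:\,d_v=0}|\lambda_v|\prod_{uv\in E(G)}B_{uv}.
\]
Our goal is $Z(G,\bl)\le Z^+(G,\bl)$. Note that $Z_{a,b}(\lambda,\mu)=Z_{b,a}(\mu,\lambda)$, so $B_{uv}=B_{vu}$. Also, for $a,b\ge1$,
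\begin{equation}\label{eq:pos}
Z_{a,b}(\lambda,\mu)>0\quad\Longleftrightarrow\quad \lambda(y)\mu(z)H(y,z)>0\ \text{ for some }y,z\in\Omega.
\end{equation}

Giving a vertex $w$ the spin $x$ multiplies the field at each neighbor of $w$ by $H_x$ and lowers its degree by one. We record the effect on a biclique partition function by the ratio
\begin{equation}\label{eq:D}
D_{a,k}(\lambda,\mu;x)=\frac{Z_{a-1,k}(\lambda,\mu H_x)}{Z_{a,k}(\lambda,\mu)^{(a-1)/a}},
\end{equation}
defined for $a\ge2$ and $k\ge1$ whenever the denominator is nonzero.

This ratio is the derivative of a norm. For $\bm z\in\Omega^k$ and $f\colon\Omega\to\mathbb R$, put
\[
h_x(\bm z)=\prod_{j=1}^kH(x,z_j),\qquad T_kf=\sum_{x\in\Omega}f(x)h_x.
\]
Regard $\mu$ as a measure on $\Omega$, and take norms in $L^a(\mu^{\otimes k})$. Summing first over the side of size $a$ gives $Z_{a,k}(\lambda,\mu)=\norm{T_k\lambda}^a$, and similarly
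\begin{equation}\label{eq:derivative}
D_{a,k}(\lambda,\mu;x)=\frac{\int h_x\,(T_k\lambda)^{a-1}\,d\mu^{\otimes k}}{\norm{T_k\lambda}^{a-1}}
=\frac{d}{dt}\Big|_{t=0}\norm{T_k\lambda+th_x}.
\end{equation}

We need two facts about $D$. The first holds for every $H$. For any field $\nu$ and any integer $\Delta\ge k$,
\begin{equation}\label{eq:local}
\sum_{x\in\Omega}\nu(x)D_{a,k}(\lambda,\mu;x)^{\Delta/k}\le Z_{a,\Delta}(\nu,\mu)^{1/a}.
\end{equation}
This is a form of the local inequality behind the triangle-free theorem of~\cite{SSSZ2}. We give a short proof, with the equality conditions, in Lemma~\ref{lem:local}.

The second fact is the new ingredient. If $H$ is of Potts type, then $\lambda H_x$ is obtained from $\lambda$ by decreasing only the coordinate $x$. By \eqref{eq:derivative} and the convexity of a norm,
\begin{equation}\label{eq:mono}
D_{a,k}(\lambda H_x,\mu;x)\le D_{a,k}(\lambda,\mu;x);
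\end{equation}
see Lemma~\ref{lem:mono}.

The difficulty with a triangle $wuv$ is that conditioning on $w$ changes both ends of the edge $uv$. We make the two changes one after the other, in the spirit of the treatment of colorings in~\cite{SSSZ2}. Inequality \eqref{eq:mono} lets us ignore the first change when estimating the cost of the second. Both costs are then controlled by \eqref{eq:local}.

\section{Upper bound}\label{sec:upper}

The same induction gives the triangle-free case for arbitrary $H$. That case is due to \cite[Theorem~1.12]{SSSZ2}, and we include it for use in Section~\ref{sec:three}.

\begin{proposition}\label{prop:upper}
If $H$ is of Potts type or $G$ is triangle-free, then $Z(G,\bl)\le Z^+(G,\bl)$.
\end{proposition}

\begin{proof}
We induct on $|V(G)|$. If $G$ has no edges, the two sides agree. If some $B_{uv}$ vanishes, then $Z(G,\bl)=0$ by \eqref{eq:pos}. So assume that $G$ has an edge and that all $B_{uv}$ are positive.

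Choose a vertex $w$ of maximum degree $\Delta$, and write $\nu=\lambda_w$. For $x\in\Omega$, define fields $\bl^x$ on $G-w$ by $\lambda^x_v=\lambda_vH_x$ for $v\in N(w)$ and $\lambda^x_v=\lambda_v$ otherwise. Then
\[
Z(G,\bl)=\sum_{x\in\Omega}\nu(x)Z(G-w,\bl^x).
\]
Let $B^x_{uv}$ be the factor of the edge $uv$ in $Z^+(G-w,\bl^x)$. The symbol $d_v$ continues to mean the degree in $G$.

Orient the edges inside $N(w)$ arbitrarily. For $v\in N(w)$ and $u\in N(v)\setminus\{w\}$, define
\[
r_{v,u}(x)=D_{d_v,k}(\lambda_u,\lambda_v;x)^{1/k},\qquad\text{where}\quad
k=\begin{cases}d_u-1&\text{if $u\in N(w)$ and $u\to v$},\\ d_u&\text{otherwise}.\end{cases}
\]
Here $d_v\ge2$ and $1\le k\le\Delta$, and $D$ is defined because of \eqref{eq:pos}. For $v\in N(w)$, let
\[
r_v(x)=\begin{cases}|\lambda_vH_x|&\text{if }d_v=1,\\[2pt]
\prod_{u\in N(v)\setminus\{w\}}r_{v,u}(x)^{1/(d_v-1)}&\text{if }d_v\ge2.\end{cases}
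\]
Write $\norm{\cdot}_\Delta$ for the norm of $L^\Delta(\nu)$. By \eqref{eq:local},
\begin{equation}\label{eq:rvu}
\norm{r_{v,u}}_\Delta^\Delta\le Z_{d_v,\Delta}(\nu,\lambda_v)^{1/d_v}=B_{wv}^\Delta.
\end{equation}
Consequently,
\begin{equation}\label{eq:rv}
\norm{r_v}_\Delta\le B_{wv}\qquad\text{for all }v\in N(w).
\end{equation}
For $d_v\ge2$ this follows from \eqref{eq:rvu} and H\"older's inequality. For $d_v=1$, both sides equal $Z_{1,\Delta}(\nu,\lambda_v)^{1/\Delta}$.

We now compare $B^x_{uv}$ with $B_{uv}$ for each edge of $G-w$. If neither endpoint is in $N(w)$, they are equal. If $v\in N(w)$ and $u\notin N(w)$, then \eqref{eq:D} gives
\begin{equation}\label{eq:one-end}
B^x_{uv}=Z_{d_v-1,d_u}(\lambda_u,\lambda_vH_x)^{\frac1{(d_v-1)d_u}}=B_{uv}\,r_{v,u}(x)^{\frac1{d_v-1}}.
\end{equation}

Suppose finally that $u,v\in N(w)$, with the edge oriented $v\to u$. Then $G$ has a triangle, so $H$ is of Potts type. We claim that
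\begin{equation}\label{eq:two-ends}
B^x_{uv}\le B_{uv}\,r_{v,u}(x)^{\frac1{d_v-1}}\,r_{u,v}(x)^{\frac1{d_u-1}}.
\end{equation}
If $Z_{d_u,d_v-1}(\lambda_vH_x,\lambda_u)=0$, then $B^x_{uv}=0$ by \eqref{eq:pos}, and the claim is trivial. Otherwise, \eqref{eq:D} gives
\begin{align*}
B^x_{uv}&=Z_{d_u-1,d_v-1}(\lambda_vH_x,\lambda_uH_x)^{\frac1{(d_u-1)(d_v-1)}}\\
&=Z_{d_u,d_v-1}(\lambda_vH_x,\lambda_u)^{\frac1{d_u(d_v-1)}}\;D_{d_u,d_v-1}(\lambda_vH_x,\lambda_u;x)^{\frac1{(d_u-1)(d_v-1)}}.
\end{align*}
The first factor equals $B_{uv}\,r_{v,u}(x)^{1/(d_v-1)}$, by the second equality in \eqref{eq:one-end}. For the second factor, \eqref{eq:mono} gives
\[
D_{d_u,d_v-1}(\lambda_vH_x,\lambda_u;x)\le D_{d_u,d_v-1}(\lambda_v,\lambda_u;x)=r_{u,v}(x)^{d_v-1}.
\]
This proves \eqref{eq:two-ends}.

Let $C$ be the product of all factors of $Z^+(G,\bl)$ other than the $B_{wv}$ with $v\in N(w)$. A neighbor $v$ of $w$ with $d_v=1$ is isolated in $G-w$, where it contributes $r_v(x)$. Multiplying our estimates over all edges of $G-w$ therefore gives
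\[
Z^+(G-w,\bl^x)\le C\prod_{v\in N(w)}r_v(x).
\]
By the induction hypothesis, H\"older's inequality for $\Delta$ functions, and \eqref{eq:rv},
\begin{equation}\label{eq:chain}
\begin{aligned}
Z(G,\bl)&\le\sum_x\nu(x)Z^+(G-w,\bl^x)\le C\sum_x\nu(x)\prod_{v\in N(w)}r_v(x)\\
&\le C\prod_{v\in N(w)}\norm{r_v}_\Delta\le C\prod_{v\in N(w)}B_{wv}=Z^+(G,\bl).
\end{aligned}
\end{equation}
This completes the induction.
\end{proof}

\emph{Equality conditions.} Assume the additional hypotheses of Theorem~\ref{thm:main}. We first check that $H$ is invertible. If $Hf=0$, then $(1-\theta_x)f(x)=s$ for every $x$, where $s=\sum_yf(y)$. If some $\theta_x$ equals $1$, then $s=0$. Otherwise $s=s\sum_x(1-\theta_x)^{-1}$, where the sum is at least $2$, so again $s=0$. Thus $f$ vanishes at all spins but at most one, and $s=0$ forces $f=0$. It follows that the rows $H_x$ are linearly independent. So are their tensor powers $h_x$, and hence every $T_k$ is injective.

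Call $(G,\bl)$ \emph{tight} if $Z(G,\bl)=Z^+(G,\bl)>0$. Suppose that $(G,\bl)$ is tight and that $w$ is a vertex of maximum degree whose field is positive. Then every step of \eqref{eq:chain} is an equality, so:
\begin{enumerate}
\item[(E1)] $Z(G-w,\bl^x)=Z^+(G-w,\bl^x)=C\prod_{v\in N(w)}r_v(x)$ for every $x\in\Omega$;
\item[(E2)] every instance of \eqref{eq:rvu} is an equality;
\item[(E3)] the functions $r_v$, $v\in N(w)$, are positive multiples of one another.
\end{enumerate}

Both $Z$ and $Z^+$ are multiplicative over components, and $Z^+>0$ when all fields are positive. So we may assume that $G$ is connected. Suppose that $(G,\bl)$ is tight, and let $w$ have maximum degree $\Delta$. By \eqref{eq:pos}, all the values $r_v(x)$ are positive. Hence $(G-w,\bl^x)$ is tight for every $x$, by (E1).

Choose $x$ with $\theta_x<1$. If $w$ were in a triangle, then \eqref{eq:two-ends} would be strict by Lemma~\ref{lem:mono}, contradicting (E1). So $w$ is in no triangle. By (E2) and Lemma~\ref{lem:local}, every vertex that has a common neighbor with $w$ has degree $\Delta$ and a field proportional to $\nu=\lambda_w$. We can repeat this argument at each such vertex. Thus every vertex joined to $w$ by a walk of even length has degree $\Delta$ and lies in no triangle. Every edge has such an endpoint, so $G$ is triangle-free.

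Next let $u\ne w$ have a common neighbor $v$ with $w$. We claim that $N(u)=N(w)$. If not, then $u$ has a neighbor $v'\notin N(w)$, since $d_u=d_w$. The vertex $u$ has maximum degree $\Delta$ in $G-w$, and $\lambda^x_u=\lambda_u$ is positive. We may therefore apply (E2) and (E3) to the tight pair $(G-w,\bl^x)$ at $u$. Denote the resulting functions at $v$ and $v'$ by $\tilde r^{\,x}_v$ and $\tilde r^{\,x}_{v'}$.

The degree and field of $v'$ are the same in $(G-w,\bl^x)$ as in $(G,\bl)$. By (E2) and Lemma~\ref{lem:local}, each neighbor of $v'$ other than $u$ has degree $\Delta$ in $G-w$. Such a neighbor is not in $N(w)$, so its field is unchanged too. Hence $\tilde r^{\,x}_{v'}$ does not depend on $x$.

On the other hand, all neighbors of $v$ in $G-w$ have degree $\Delta$ and fields proportional to $\nu$. By \eqref{eq:D} when $d_v\ge3$, and directly when $d_v=2$, the function $y\mapsto\tilde r^{\,x}_v(y)^\Delta$ is a positive multiple of
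\[
y\longmapsto\Gamma(x,y):=Z_{d_v-2,\Delta}(\nu,\lambda_vH_xH_y)=\int h_xh_y\,(T_\Delta\nu)^{d_v-2}\,d\lambda_v^{\otimes\Delta}.
\]
By (E3), every row of $\Gamma$ is a multiple of the same function $(\tilde r^{\,x}_{v'})^\Delta$, so $\Gamma$ has rank one. But the $h_x$ are linearly independent, and $T_\Delta\nu$ is positive wherever some $h_x$ is nonzero. So the Gram matrix $\Gamma$ is positive definite, of rank $|\Omega|\ge2$. This contradiction proves the claim.

By connectivity, $G$ is complete bipartite with sides $N(w)$ and $A=\{u:N(u)=N(w)\}$, and all fields on $A$ are proportional to $\nu$. Both $Z$ and $Z^+$ are homogeneous of degree one in each field, so we may assume that these fields equal $\nu$. With $b=|A|$, we then have
\[
Z(G,\bl)=\int\prod_{v\in N(w)}T_b\lambda_v\;d\nu^{\otimes b},\qquad
Z^+(G,\bl)=\prod_{v\in N(w)}\norm{T_b\lambda_v}_{L^\Delta(\nu^{\otimes b})}.
\]
By the equality case of H\"older's inequality and the injectivity of $T_b$, these agree exactly when the fields on $N(w)$ are proportional. The same computation shows that the stated conditions are sufficient. This proves Theorem~\ref{thm:main}, and Theorem~\ref{thm:potts} is the case of constant $\theta_x$ and constant fields.

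\section{Three spins}\label{sec:three}

We show that a three-spin model not covered by Theorem~\ref{thm:main} can be reduced to bipartite graphs. The reduction is a weighted form of Zhao's bipartite swapping trick~\cite{Zhao10,Zhao11}; see also~\cite{SSSZ2} for two spins. Recall that $G\times K_2$ has vertex set $V(G)\times\{0,1\}$, with $(u,0)$ adjacent to $(v,1)$ whenever $uv\in E(G)$. We give both copies of $v$ the field $\lambda_v$.

\begin{lemma}\label{lem:swap}
Suppose that $\Omega$ is linearly ordered and that
\begin{equation}\label{eq:minors}
H(x,y)H(x',y')\le H(x,y')H(x',y)\qquad\text{whenever $x<x'$ and $y<y'$}.
\end{equation}
Then $Z(G,\bl)^2\le Z(G\times K_2,\bl)$. Consequently, $Z(G,\bl)\le Z^+(G,\bl)$.
\end{lemma}

\begin{proof}
Both $Z(G,\bl)^2$ and $Z(G\times K_2,\bl)$ are sums over pairs $\sigma,\sigma'\colon V(G)\to\Omega$. Group the pairs according to the values $m_v=\min(\sigma_v,\sigma'_v)$ and $M_v=\max(\sigma_v,\sigma'_v)$. The product of the field weights is constant on each group.

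Parametrize a group by $s\in\{\pm1\}^{V(G)}$, setting $(\sigma_v,\sigma'_v)=(m_v,M_v)$ if $s_v=1$ and $(M_v,m_v)$ otherwise. Every pair in the group arises equally often. For an edge $e=uv$, define $a_e$ and $b_e$ by
\[
a_e-b_e=H(m_u,m_v)H(M_u,M_v),\qquad a_e+b_e=H(m_u,M_v)H(M_u,m_v).
\]
Then $a_e,b_e\ge0$, by \eqref{eq:minors}. The edge $e$ contributes the factor $a_e-b_es_us_v$ to $Z(G,\bl)^2$, and the factor $a_e+b_es_us_v$ to $Z(G\times K_2,\bl)$. Now
\[
\sum_s\prod_{e=uv}(a_e\pm b_es_us_v)=2^{|V(G)|}\sum_F(\pm1)^{|F|}\prod_{e\in F}b_e\prod_{e\notin F}a_e,
\]
where $F$ ranges over the edge sets in which every vertex has even degree. The plus sign gives the larger value, which proves the first assertion. The second follows from Proposition~\ref{prop:upper}, since $G\times K_2$ is triangle-free and $Z^+(G\times K_2,\bl)=Z^+(G,\bl)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
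By adding copies of existing spins and giving them field value zero, we may assume that $\Omega=\{1,2,3\}$. We may also assume that $H\ne0$. Let $J$ be the all-ones matrix. For $\eta>0$, the matrix $(I+\eta J)H(I+\eta J)$ has positive entries and the same signature as $H$. Letting $\eta\to0$, we see that it suffices to treat $H$ with positive entries.

There is then a positive function $g$ with $H(x,y)=g(x)g(y)$ for all $x\ne y$. Replacing $H(x,y)$ by $H(x,y)/(g(x)g(y))$ and $\lambda_v$ by $\lambda_vg^{d_v}$ changes neither side of \eqref{eq:fields}, and it preserves the signature. So assume that the off-diagonal entries of $H$ equal $1$, and call the diagonal entries $\theta_1,\theta_2,\theta_3$. No principal $2\times2$ submatrix is positive definite, so $\theta_x\theta_y\le1$ for $x\ne y$.

If all $\theta_x\le1$, we apply Theorem~\ref{thm:main}. Otherwise, label the spins so that $\theta_2>1$. Then $\theta_1,\theta_3<1$. In the order $1<2<3$, the principal $2\times2$ minors of $H$ are $\theta_x\theta_y-1\le0$, and the other $2\times2$ minors are
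\[
\theta_1-1,\qquad 1-\theta_2,\qquad\theta_3-1,
\]
which are negative. Thus \eqref{eq:minors} holds, and Lemma~\ref{lem:swap} applies.
\end{proof}

\section{Counterexamples}\label{sec:counter}

An antiferromagnetic matrix can have ferromagnetic submatrices away from the diagonal. If fields confine the vertices of a triangle to suitable pairs of spins, the triangle carries a ferromagnetic model, and such models violate the biclique bound. To check antiferromagnetism, we use the fact that a quadratic form that is nonpositive on a hyperplane has at most one positive eigenvalue.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
One direction is Theorem~\ref{thm:main}. For the other, let $0,1,2,3$ be distinct spins with $\theta_0:=H(0,0)>1$. Let $G$ be a triangle whose $i$th vertex has as its field the indicator of $\{0,i\}$. Each edge then carries the matrix
\[
A=\begin{pmatrix}\theta_0&1\\1&1\end{pmatrix},
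\]
whose eigenvalues $s_1,s_2$ are both positive. Hence
\[
Z(G,\bl)=\tr A^3=s_1^3+s_2^3>(s_1^4+s_2^4)^{3/4}=(\tr A^4)^{3/4}=Z^+(G,\bl).
\]

For the last assertion, take $\Omega=\{0,1,2,3\}$ with diagonal entries $\frac32,0,0,0$. Writing $p=f(1)+f(2)+f(3)$, the Cauchy--Schwarz inequality gives
\[
f^{\mathsf T}Hf\le\tfrac32f(0)^2+2f(0)p+\tfrac23p^2=\tfrac32\bigl(f(0)+\tfrac23p\bigr)^2.
\]
The right-hand side vanishes on a hyperplane, so $H$ is antiferromagnetic.
\end{proof}

In Conjecture~\ref{conj:af}, all vertices have the same field. But multiplying $H(x,y)$ by $g(x)g(y)$ has the effect of a field $g^{d_v}$ at $v$, so the degrees can be used to select spins.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\delta_1<\dots<\delta_r$ be the degrees occurring in $G$, and put $\delta_{r+1}=\delta_r$ and $m=\lceil r/2\rceil$. Take $\Omega=\{p_1,\dots,p_r,o_1,\dots,o_m\}$. For $0<\varepsilon\le1/(4r)$, define a symmetric matrix $H_*$ by
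\[
H_*(o_i,o_j)=1+\varepsilon,\qquad H_*(o_i,p_j)=1-\varepsilon,\qquad
H_*(p_i,p_j)=\begin{cases}1+\varepsilon&\text{if }i\ne j,\\0&\text{if }i=j.\end{cases}
\]
If $\sum_if(p_i)=c=-\sum_jf(o_j)$, then
\[
f^{\mathsf T}H_*f=(1+\varepsilon)\Bigl(2c^2-\sum_if(p_i)^2\Bigr)-2(1-\varepsilon)c^2\le\Bigl(4\varepsilon-\frac{1+\varepsilon}{r}\Bigr)c^2\le0.
\]
So $H_*$ is antiferromagnetic.

To each spin $x$ we attach an affine function $\ell_x(d)=\alpha_x+\beta_xd$, namely
\[
\ell_{p_i}(d)=d^2-(d-\delta_i)^2,\qquad \ell_{o_j}(d)=d^2-(d-\delta_{2j-1})(d-\delta_{2j}).
\]
No $\delta_i$ lies strictly between $\delta_{2j-1}$ and $\delta_{2j}$. Hence
\begin{equation}\label{eq:select}
\ell_x(\delta_i)\le\delta_i^2,\qquad\text{with equality if and only if }x\in\{p_i,o_{\lceil i/2\rceil}\}.
\end{equation}
For $t>1$, consider the model
\[
H(x,y)=t^{\beta_x+\beta_y}H_*(x,y),\qquad\lambda(x)=t^{\alpha_x}.
\]
It is antiferromagnetic because $H$ is congruent to $H_*$. Denote its partition function by $Z_t$.

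Let $F$ be any graph whose degrees lie in $\{\delta_1,\dots,\delta_r\}$ and in which adjacent vertices have different degrees. This applies to $G$, and to $K_{d_u,d_v}$ for each $uv\in E(G)$. We have
\[
Z_t(F)=\sum_\sigma\prod_{v\in V(F)}t^{\ell_{\sigma_v}(\deg_Fv)}\prod_{uv\in E(F)}H_*(\sigma_u,\sigma_v).
\]
By \eqref{eq:select}, the highest power of $t$ comes from the maps $\sigma$ that send each vertex of degree $\delta_i$ into $\{p_i,o_{\lceil i/2\rceil}\}$. Encode such a map by signs, with $s_v=1$ for the spin $p_i$ and $s_v=-1$ for the other spin. Since adjacent vertices have different degrees, $H_*(\sigma_u,\sigma_v)=1+\varepsilon s_us_v$ on every edge. Therefore
\[
\lim_{t\to\infty}\frac{Z_t(F)}{2^{|V(F)|}\,t^{\sum_v(\deg_Fv)^2}}=I_F(\varepsilon):=2^{-|V(F)|}\sum_{s\in\{\pm1\}^{V(F)}}\prod_{uv\in E(F)}(1+\varepsilon s_us_v).
\]
Expanding the product, $I_F(\varepsilon)$ is the sum of $\varepsilon^{|S|}$ over the edge sets $S$ in which all degrees are even. Thus $I_F(\varepsilon)=1+\tau(F)\varepsilon^3+O(\varepsilon^4)$, where $\tau(F)$ is the number of triangles in $F$.

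The graph $K_{a,b}$ has $a+b$ vertices, and the sum of its squared degrees is $ab(a+b)$. Moreover,
\[
\sum_{uv\in E(G)}\frac{d_u+d_v}{d_ud_v}=|V(G)|,\qquad\sum_{uv\in E(G)}(d_u+d_v)=\sum_{v\in V(G)}d_v^2.
\]
So the powers of $2$ and of $t$ cancel between the two sides of \eqref{eq:biclique}, and
\[
\lim_{t\to\infty}\frac{Z_t(G)}{\prod_{uv\in E(G)}Z_t(K_{d_u,d_v})^{1/(d_ud_v)}}
=\frac{I_G(\varepsilon)}{\prod_{uv\in E(G)}I_{K_{d_u,d_v}}(\varepsilon)^{1/(d_ud_v)}}
=1+\tau(G)\varepsilon^3+O(\varepsilon^4).
\]
As $\tau(G)\ge1$, we can fix $\varepsilon$ so small that this limit exceeds $1$. Then \eqref{eq:biclique} fails for all large $t$.

The three parts of $K_{1,2,3}$ have degrees $5$, $4$, and $3$. In this case $r=3$, and the model has five spins.
\end{proof}

\begin{remark}
Vertex weights can be avoided at the cost of more spins. Take $t$ to be an integer, rescale $\lambda$ to have integer values, and replace each spin $x$ by $\lambda(x)$ copies of weight $1$. The resulting matrix is still antiferromagnetic. So Conjecture~\ref{conj:af} also fails for models with edge weights only, the setting of~\cite{LS}.
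\end{remark}

\section{Further remarks}\label{sec:remarks}

\subsection{Regular graphs}
Lee and Seo~\cite[Theorem~1.1]{LS} proved that $Z(G)\ge\prod_vZ(K_{d_v+1})^{1/(d_v+1)}$ for every antiferromagnetic $H$, with unit vertex weights. Together with Theorem~\ref{thm:potts}, this shows that every $n$-vertex $d$-regular graph with $d\ge1$ satisfies
\[
Z_{q,\theta}(K_{d+1})^{1/(d+1)}\le Z_{q,\theta}(G)^{1/n}\le Z_{q,\theta}(K_{d,d})^{1/(2d)}
\]
for $q\ge2$ and $0\le\theta<1$. This is the full free energy assertion of \cite[Conjecture~1]{DJPR}. That conjecture also makes a stronger assertion about the internal energy, which we do not prove.

\subsection{Bipartite double covers}
The proof in~\cite{SSSZ1} begins by passing from $G$ to $G\times K_2$. No such reduction is possible for Theorem~\ref{thm:main}. A triangle with color lists $\{1,2\}$, $\{2,3\}$, $\{3,1\}$ has two proper list colorings, and its double cover also has two, rather than at least four. Likewise, the models in Theorem~\ref{thm:counter} satisfy $Z(G)^2>Z(G\times K_2)$, since the reverse inequality and Proposition~\ref{prop:upper} would imply \eqref{eq:biclique}. Zhao's conjecture~\cite{Zhao11} that $Z(G)^2\le Z(G\times K_2)$ for ordinary proper colorings is not affected by these examples.

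\subsection{Remaining cases}
Our counterexamples need three different degrees. The restriction of Conjecture~\ref{conj:af} to regular graphs, which is the form stated in~\cite{LOS}, remains open. By Theorem~\ref{thm:sharp}, it cannot be proved by an induction through \eqref{eq:fields} with arbitrary fields.

We also do not know whether every antiferromagnetic model with four spins is biclique-maximizing. By Theorems~\ref{thm:three} and~\ref{thm:counter}, the least number of spins in a counterexample to Conjecture~\ref{conj:af} is four or five.

\appendix

\section{Two analytic inequalities}

Here $a\ge2$ and $k\ge1$ are integers, $T=T_k$, and $\norm{\cdot}$ is the norm of $L^a(\mu^{\otimes k})$. Recall from Section~\ref{sec:upper} that $T$ is injective when $H$ is invertible.

\begin{lemma}\label{lem:local}
Let $H$ be any symmetric nonnegative matrix, let $\Delta\ge k$ be an integer, and let $\lambda,\mu,\nu$ be fields with $Z_{a,k}(\lambda,\mu)>0$. Then
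\[
\sum_{x\in\Omega}\nu(x)D_{a,k}(\lambda,\mu;x)^{\Delta/k}\le Z_{a,\Delta}(\nu,\mu)^{1/a}.
\]
If $|\Omega|\ge2$, $H$ is invertible, and $\mu,\nu$ are positive, then equality implies that $k=\Delta$ and that $\lambda$ is proportional to $\nu$.
\end{lemma}

\begin{proof}
Put $r(x)=D_{a,k}(\lambda,\mu;x)^{1/k}$, and let $S=\sum_x\nu(x)r(x)^\Delta$ be the left-hand side. We may assume that $S>0$. Let $\nu'=\nu r^{\Delta-k}$, with $\nu'=\nu$ when $k=\Delta$. By \eqref{eq:derivative} and H\"older's inequality,
\begin{equation}\label{eq:holder1}
S=\sum_x\nu'(x)D_{a,k}(\lambda,\mu;x)=\frac{\int(T\nu')(T\lambda)^{a-1}\,d\mu^{\otimes k}}{\norm{T\lambda}^{a-1}}\le\norm{T\nu'}=Z_{a,k}(\nu',\mu)^{1/a}.
\end{equation}
If $k=\Delta$, this is the desired inequality. Otherwise, for $\bm y\in\Omega^a$, set
\[
R(\bm y)=\prod_{i=1}^ar(y_i),\qquad M(\bm y)=\sum_{z\in\Omega}\mu(z)\prod_{i=1}^aH(y_i,z).
\]
Then $\int R^\Delta\,d\nu^{\otimes a}=S^a$ and $\int M^\Delta\,d\nu^{\otimes a}=Z_{a,\Delta}(\nu,\mu)$. A second application of H\"older's inequality gives
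\begin{equation}\label{eq:holder2}
S^a\le Z_{a,k}(\nu',\mu)=\int R^{\Delta-k}M^k\,d\nu^{\otimes a}\le S^{a(\Delta-k)/\Delta}\,Z_{a,\Delta}(\nu,\mu)^{k/\Delta}.
\end{equation}
This rearranges to $S^a\le Z_{a,\Delta}(\nu,\mu)$.

Now suppose that equality holds under the additional hypotheses. Then $S>0$, by \eqref{eq:pos}. If $k<\Delta$, equality in \eqref{eq:holder2} makes $M$ a multiple of $R$. For distinct spins $y,y'$, it follows that
\[
M(y,y',\dots,y')^a=M(y,\dots,y)\,M(y',\dots,y')^{a-1}.
\]
This is equality in H\"older's inequality for $\int H_yH_{y'}^{a-1}\,d\mu$. It forces $H_y$ and $H_{y'}$ to be linearly dependent, which is impossible. So $k=\Delta$. Equality in \eqref{eq:holder1} then makes $T\nu$ proportional to $T\lambda$, and hence $\nu$ proportional to $\lambda$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $H$ be of Potts type, let $x\in\Omega$, and let $\lambda,\mu$ be fields with $Z_{a,k}(\lambda H_x,\mu)>0$. Then
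\[
D_{a,k}(\lambda H_x,\mu;x)\le D_{a,k}(\lambda,\mu;x).
\]
The inequality is strict if $|\Omega|\ge2$, $H$ is invertible, $\lambda,\mu$ are positive, and $\theta_x<1$.
\end{lemma}

\begin{proof}
Let $c=(1-\theta_x)\lambda(x)\ge0$. The fields $\lambda$ and $\lambda H_x$ agree away from $x$ and differ by $c$ at $x$. Hence $T\lambda=T(\lambda H_x)+ch_x$. The function
\[
\varphi(t)=\norm{T(\lambda H_x)+th_x}
\]
is convex, and it is positive and differentiable at every $t\ge0$. By \eqref{eq:derivative},
\[
D_{a,k}(\lambda H_x,\mu;x)=\varphi'(0)\le\varphi'(c)=D_{a,k}(\lambda,\mu;x).
\]

Under the additional hypotheses, $c>0$ and $\lambda H_x$ is nonzero at some spin other than $x$. As $T$ is injective, $T(\lambda H_x)$ and $h_x$ are linearly independent. The equality case of Minkowski's inequality then shows that $\varphi$ is strictly convex, so $\varphi'(0)<\varphi'(c)$.
\end{proof}

\begin{thebibliography}{99}

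\bibitem{Dav}
E.~Davies, \emph{Counting proper colourings in 4-regular graphs via the Potts model}, arXiv:1801.07547.

\bibitem{DJPR}
E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts, \emph{Extremes of the internal energy of the Potts model on cubic graphs}, Random Structures Algorithms \textbf{53} (2018), 59--75; arXiv:1610.08496.

\bibitem{GT04}
D.~Galvin and P.~Tetali, \emph{On weighted graph homomorphisms}, Graphs, morphisms and statistical physics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci., vol.~63, Amer. Math. Soc., 2004, pp.~97--104.

\bibitem{GZ11}
D.~Galvin and Y.~Zhao, \emph{The number of independent sets in a graph with small maximum degree}, Graphs Combin. \textbf{27} (2011), 177--186.

\bibitem{Kahn01}
J.~Kahn, \emph{An entropy approach to the hard-core model on bipartite graphs}, Combin. Probab. Comput. \textbf{10} (2001), 219--237.

\bibitem{LOS}
J.~Lee, J.~Oh, and J.~Seo, \emph{Counting homomorphisms in antiferromagnetic graphs via Lorentzian polynomials}, arXiv:2506.13659.

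\bibitem{LS}
J.~Lee and J.~Seo, \emph{Antiferromagnetic models are clique-minimizing}, arXiv:2608.17920.

\bibitem{SSSZ1}
A.~Sah, M.~Sawhney, D.~Stoner, and Y.~Zhao, \emph{The number of independent sets in an irregular graph}, J. Combin. Theory Ser. B \textbf{138} (2019), 172--195.

\bibitem{SSSZ2}
A.~Sah, M.~Sawhney, D.~Stoner, and Y.~Zhao, \emph{A reverse Sidorenko inequality}, Invent. Math. \textbf{221} (2020), 665--711; arXiv:1809.09462.

\bibitem{Zhao10}
Y.~Zhao, \emph{The number of independent sets in a regular graph}, Combin. Probab. Comput. \textbf{19} (2010), 315--320.

\bibitem{Zhao11}
Y.~Zhao, \emph{The bipartite swapping trick on graph homomorphisms}, SIAM J. Discrete Math. \textbf{25} (2011), 660--680.

\end{thebibliography}
\end{document}
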